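\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}

\title{The Askey--Wilson Algebra of $GL_{2n}$\\ and the Spherical DAHA of Type $(C_n^\vee,C_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

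\begin{abstract}
Fix an integer $n\geq2$, and let $K$ denote a field of rational functions in six variables $q$, $k_0,\ldots,k_3$, $\tau$. We consider the $K$-algebra $\A_n$ obtained from the HOMFLY skein algebra of a four-holed sphere by prescribing the monodromy at each hole. The eigenvalue multiplicities are $(n,n)$ at three holes and $(n,n-1,1)$ at the fourth. Thus $\A_n$ is a quantized $GL_{2n}$ character variety; its counterpart for $n=1$ is the Askey--Wilson algebra. We construct an explicit isomorphism from $\A_n$ to the spherical double affine Hecke algebra of type $(C_n^\vee,C_n)$, with all six parameters generic. This is a quantum Harish-Chandra isomorphism for that type. Previously such a statement was known at $q=1$ and, in a quiver version, over formal power series. The isomorphism sends two simple closed curves to $\sum_i(x_i+x_i^{-1})$ and to an affine function of the Koornwinder operator. We also obtain a basis for both algebras, and matching actions of the braid group $B_3$.
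\end{abstract}

\section{Introduction}\label{S1}

Two algebras govern the Askey--Wilson polynomials. One is the Askey--Wilson algebra of Zhedanov \cite{Zh}. The other is the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$. Koornwinder \cite{K1,K2} showed that the first becomes the spherical subalgebra of the second, once the value of a Casimir element is fixed. Terwilliger \cite{T} gave a universal version of this relationship, and showed that it respects an action of the braid group $B_3$. The relationship is valuable because the Askey--Wilson side arises without any mention of Hecke algebras. It is the skein algebra of a four-holed sphere \cite{BP}, hence a quantized $SL_2$ character variety, and it describes the recoupling of three $U_q(\mathfrak{sl}_2)$-modules; see \cite{CFG}.

The DAHA side extends to every rank. The DAHA of type $(C_n^\vee,C_n)$ is due to Sahi \cite{Sa}, and it governs the Koornwinder polynomials in $n$ variables \cite{K0}. It is natural to ask what should replace the Askey--Wilson algebra. The expected answer is a quantized $GL_{2n}$ character variety of the four-holed sphere, and the evidence is as follows.
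\begin{itemize}\itemsep=0pt
\item The rational degeneration of the statement was proved by Etingof, Loktev, Oblomkov and Rybnikov \cite{ELOR}.
\item The case $q=1$ was conjectured by Etingof, Gan and Oblomkov \cite{EGO}. It was proved by Chalykh and Ryan \cite{CR}, who also proposed a quantization.
\item Over formal power series in $\log q$, Jordan \cite[Section 10]{J} obtained a version for quiver varieties by deformation theory.
\end{itemize}
An algebraic isomorphism of this kind, with $q$ generic, is called a quantum Harish-Chandra isomorphism. Wen established one for the DAHA of $GL_n$ \cite{W1} and for the cyclotomic DAHA \cite{W2}. To our knowledge the type $(C_n^\vee,C_n)$ has remained open for all $n\geq2$. We settle it here.

We adopt the following notation. Let $\F$ denote a field of characteristic zero that contains a square root $\zeta$ of $-1$. Let $K=\F(q,k_0,k_1,k_2,k_3,\tau)$, where the six variables are independent. Fix $n\geq2$. Write $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $\kappa_j=k_j+k_j^{-1}$. For an integer vector $\gamma$, let $|\gamma|$ denote the sum of the absolute values of its coordinates.

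Our main result can be described in a few lines. Let $\Sigma$ denote the four-holed sphere, and let $\pi$ denote its fundamental group. We define an algebra $\A_n$ spanned by links in $\Sigma\times[0,1]$. At one hole the monodromy has a simple eigenvalue. Attaching both ends of a loop $w\in\pi$ to the corresponding eigenline gives an element $\langle w\rangle\in\A_n$. On the other hand, let $H$ denote the DAHA and let $e$ denote its symmetrizer. There is a natural group homomorphism $\varrho:\pi\to H^\times$. We show that
\[
\psi:\A_n\to eHe,\qquad \langle w\rangle\mapsto e\varrho(w)e
\]
is a well-defined isomorphism of $K$-algebras.

The proof has two independent parts. In the first part we bound the size of $\A_n$ from above. For this we degenerate $\Sigma$ to a flat orbifold, on which curves can be straightened. In the second part we let $\pi$ act on some multiplicity spaces for $U_q(\mathfrak{gl}_{2n})$, and identify these actions with quotients of a space of Laurent polynomials. A rigidity argument makes the identification without computing any radial parts.

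Here is the plan. Sections \ref{S2} and \ref{S3} introduce $\A_n$ and $H$, and Section \ref{S4} states the results. In Section \ref{S5} we find a basis for $eHe$. Section \ref{S6} contains the upper bound. Sections \ref{S7} and \ref{S8} concern the multiplicity spaces. We prove the theorems in Section \ref{S9}, and compare them with earlier work in Section \ref{S10}.

\section{The algebra $\A_n$}\label{S2}

Let $\Sigma$ denote the oriented sphere with four open discs removed. We call these the holes $0,1,2,3$. The \emph{HOMFLY skein algebra} of $\Sigma$ is the $K$-vector space spanned by the isotopy classes of framed oriented links in $\Sigma\times[0,1]$, subject to three local relations. A positive crossing $\sigma$ of two upward strands satisfies $\sigma-\sigma^{-1}=q-q^{-1}$; a positive curl equals $q^{2n}$; and a trivial circle equals $[2n]$. The product is given by stacking.

To each hole we attach some multiplicities $n_\alpha$ and eigenvalues $u_\alpha$:
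\[
\begin{array}{c|c|c}
\text{hole}&(n_\alpha)&(u_\alpha)\\ \hline
j=1,2,3&(n,\ n)&(k_j,\ k_j^{-1})\\
0&(n,\ n-1,\ 1)&(k_0,\ q^{-2}\tau k_0^{-1},\ \tau^{1-n}k_0^{-1})
\end{array}
\]
We picture a hole as a vertical pole. For $m$ upward strands beside the pole, let $\sigma_i$ denote the positive crossing of strands $i$, $i+1$. Let $L_1$ denote $q^n$ times the positive full twist of the pole with strand $1$, and put $L_{i+1}=\sigma_iL_i\sigma_i$. For a permutation $\omega\in S_m$, let $\sigma_\omega$ denote its positive braid and let $l(\omega)$ denote its length.

\begin{Definition}\label{def:A}
Let $\A_n$ denote the quotient of the HOMFLY skein algebra of $\Sigma$ by the following local relations, imposed near each pole.
\begin{enumerate}\itemsep=0pt
\item[(R1)] $\prod_\alpha(L_1-u_\alpha)=0$.
\item[(R2)] A horizontal circle around the pole equals $\sum_\alpha[n_\alpha](q^{n-n_\alpha}u_\alpha)^{\pm1}$. The sign is $+$ if the circle runs in the direction of $L_1$, and $-$ otherwise.
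\item[(R3)] For each $\alpha$, on $m=n_\alpha+1$ strands,
\[
\Big(\sum_{\omega\in S_m}(-q)^{-l(\omega)}\sigma_\omega\Big)\prod_{i=1}^m\prod_{\beta\neq\alpha}(L_i-u_\beta)=0.
\]
\end{enumerate}
\end{Definition}

Informally, (R1) prescribes the eigenvalues of the monodromy, (R2) prescribes its trace, and (R3) says that the $u_\alpha$-eigenspace has dimension at most $n_\alpha$.

Place the holes $0,1,2,3$ in this order on a line, with a base point between holes $0$ and $1$. Let $\pi=\pi_1(\Sigma)$. We identify an element of $\pi$ with a braid, in which an upward strand at the base point winds among the poles $1,2,3$. Define $t_1,t_2,t_3\in\pi$ such that $t_1\cdots t_j$ is the positive full twist of this strand around the bundle of poles $1,\ldots,j$. Then $t_j$ is a loop around hole $j$, and $t_0=(t_1t_2t_3)^{-1}$ is a loop around hole $0$. Whenever we use $w\in\pi$ as a braid, we give it the blackboard framing and include a factor $q^{n}$ for each letter $t_1,t_2,t_3$ (and $q^{-n}$ for each inverse letter). Following \cite{T} put
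\[
X=t_3t_0=(t_1t_2)^{-1},\qquad Y=t_0t_1.
\]

Next consider a downward strand between pole $0$ and the base point. Let $L^*$ denote its positive full twist with pole $0$. Let $\Pi$ denote the quadratic polynomial in $L^*$ that takes the values $0,0,1$ at $L^*=q^{2n_\alpha-3n}u_\alpha^{-1}$ for $\alpha=1,2,3$, where $n_\alpha,u_\alpha$ belong to hole $0$. Put
\begin{equation}\label{delta}
\delta=q^{1-2n}\,\frac{(1-\tau^n)(1-q^2k_0^2\tau^{n-1})}{(1-q^{2-2n}\tau^n)(1-q^{2-2n}k_0^2\tau^{n-1})}.
\end{equation}

\begin{Definition}\label{def:arc}
For $w\in\pi$, join the top of the braid $w$ to its bottom using the above downward strand, and insert $\Pi$ on that strand. Let $\langle w\rangle\in\A_n$ denote $\delta^{-1}$ times the result.
\end{Definition}

The braid group $B_3$ is the mapping class group of $\Sigma$ that fixes a neighborhood of hole $0$ and the base point, and permutes the other holes. It acts on $\pi$ by the Artin action, and on $K$ by permuting $k_1,k_2,k_3$. The relations of Definition \ref{def:A} and the construction of Definition \ref{def:arc} are natural. Therefore $B_3$ acts on $\A_n$ by semilinear automorphisms, and
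\begin{equation}\label{braid}
\beta\langle w\rangle=\langle\beta w\rangle,\qquad \beta\in B_3,\quad w\in\pi.
\end{equation}

Let $C_X$ denote the round curve enclosing holes $1,2$, oriented as $t_1t_2$. Let $C_Y$ denote the round curve enclosing holes $2,3$, oriented as $t_2t_3$. These curves meet twice. Their union $C$ cuts $\Sigma$ into four \emph{regions}, one around each hole, and the base point lies in region $0$.

\begin{Definition}
A link diagram transverse to $C$ has \emph{degree} $\ell$ whenever it meets $C$ in $2\ell$ points. Let $F_\ell\subseteq\A_n$ denote the span of the diagrams of degree at most $\ell$.
\end{Definition}

The $F_\ell$ form an exhaustive algebra filtration. The loop $t_0$ can be drawn inside region $0$, and each of $t_1$, $t_3$ can be drawn to meet $C$ twice. Consequently
\begin{equation}\label{degarc}
\langle X^{\gamma_1}Y^{\gamma_2}\rangle\in F_{|\gamma|},\qquad \gamma=(\gamma_1,\gamma_2)\in\Z^2.
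\end{equation}

\begin{Definition}\label{def:std}
Choose one vector from each pair $\pm\gamma$ of nonzero vectors in $\Z^2$, and totally order the chosen vectors. A \emph{standard sequence} is a weakly increasing sequence of at most $n$ chosen vectors. Its \emph{degree} is the sum of their norms $|\gamma|$. Let $N(\ell)$ denote the number of standard sequences of degree at most $\ell$. A standard sequence determines a \emph{standard monomial} in $\A_n$, namely the ordered product of the elements $\langle X^{\gamma_1}Y^{\gamma_2}\rangle$ over its terms $\gamma$. The empty sequence gives $1$.
\end{Definition}

\section{The DAHA of type $(C_n^\vee,C_n)$}\label{S3}

Define
\[
a=qk_0k_3,\qquad b=qk_0k_3^{-1},\qquad c=qk_1^{-1}k_2,\qquad d=qk_1^{-1}k_2^{-1}.
\]
The elements $q,a,b,c,d,\tau$ are algebraically independent. Let $\cP=K[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Consider the automorphisms $s_0:x_1\mapsto q^2/x_1$ and $s_n:x_n\mapsto1/x_n$ of $\cP$, and for $0<i<n$ the transposition $s_i$ of $x_i,x_{i+1}$. Let $W=\langle s_1,\ldots,s_n\rangle$ and $W'=\langle s_2,\ldots,s_n\rangle$. Write $\cP'=\cP^{W'}$.

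\begin{Definition}
For $0\leq i\leq n$ define $T_i=1+f_i\,(s_i-1)$, where
\[
f_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q^2/x_1^2},\qquad
f_i=\frac{1-\tau x_i/x_{i+1}}{1-x_i/x_{i+1}}\quad(0<i<n),\qquad
f_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.
\]
Let $H$ denote the algebra of operators on $\cP$ generated by the $T_i$ and $x_j^{\pm1}$.
\end{Definition}

By \cite{N,Sa} the $T_i$ satisfy the braid relations of affine type $C_n$, and $H$ is the DAHA of type $(C_n^\vee,C_n)$ with base $q^2$, in its faithful polynomial representation. Our $T_i$ are scalar multiples of the inverses of the usual generators. They satisfy quadratic relations with roots $1,k_1^{-2}$ for $i=0$, roots $1,-\tau$ for $0<i<n$, and roots $1,ab$ for $i=n$.

Let $e$ denote the idempotent of the finite Hecke algebra $\langle T_1,\ldots,T_n\rangle$ that belongs to the character $T_i\mapsto1$. It is defined at every parameter value for which $1+\tau+\cdots+\tau^i\neq0$ and $ab\tau^i\neq1$ for $0\leq i<n$. It is a $\cP^W$-linear projection of $\cP$ onto $\cP^W$. The \emph{spherical DAHA} is $eHe$; it acts faithfully on $\cP^W$.

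\begin{Definition}
Put $\Theta=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1$ and
\[
\theta_1=k_0,\qquad\theta_2=q^{-2}\tau k_0^{-1},\qquad\theta_3=q^{-2}\tau^{1-n}k_0^{-1}.
\]
The group $\pi$ is free on $t_0,t_1,X$. Define a homomorphism $\varrho:\pi\to H^\times$ by
\[
\varrho(t_0)=\theta_3\Theta,\qquad\varrho(t_1)=k_1T_0,\qquad\varrho(X)=q^{-1}x_1.
\]
\end{Definition}

\begin{Lemma}\label{lem:H}
The group $\pi$ acts on $\cP'$ via $\varrho$. On this space, with $E=e$,
\begin{equation}\label{rels}
t_3+t_3^{-1}=\kappa_3,\qquad t_0E=\theta_3E,\qquad (t_0-\theta_1)(t_0-\theta_2)=(\theta_3-\theta_1)(\theta_3-\theta_2)E.
\end{equation}
\end{Lemma}

\begin{proof}
The space $\cP'$ is the common fixed space of $T_2,\ldots,T_n$, and these commute with $\Theta$, $T_0$, $x_1$. This gives the first assertion.

We have $T_ix_{i+1}T_i=\tau x_i$ for $0<i<n$. Therefore $\varrho(t_3)=\varrho(Xt_0^{-1})$ is the conjugate of $qk_0x_nT_n^{-1}$ by $T_1\cdots T_{n-1}$. The operator $T_nx_n^{-1}$ is linear over $\cP^{s_n}$, and sends $1\mapsto a+b-abx_n$ and $x_n\mapsto1$. Hence it satisfies the quadratic equation with roots $a,b$. This gives the first relation.

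The element $\Theta$ is a Jucys--Murphy element of the finite Hecke algebra. The irreducible modules having a nonzero vector fixed by $T_2,\ldots,T_n$ are labelled by the bipartitions $((n),\varnothing)$, $((n-1,1),\varnothing)$, $((n-1),(1))$. By the seminormal form \cite[Section 10.1]{GP}, $\Theta$ acts on such a vector as $1$, $\tau^n$, $ab\tau^{n-1}$ respectively. Multiplying by $\theta_3$ gives $\theta_3,\theta_2,\theta_1$, and the other two relations follow.
\end{proof}

Let $S_i$ denote the shift $x_i\mapsto q^2x_i$. The \emph{Koornwinder operator} \cite{K0} on $\cP^W$ is
\[
D=\sum_{i=1}^n\sum_{\varepsilon=\pm1}\frac{\prod_{u\in\{a,b,c,d\}}(1-ux_i^\varepsilon)}{(1-x_i^{2\varepsilon})(1-q^2x_i^{2\varepsilon})}\prod_{j\neq i}\frac{(1-\tau x_i^\varepsilon x_j)(1-\tau x_i^\varepsilon/x_j)}{(1-x_i^\varepsilon x_j)(1-x_i^\varepsilon/x_j)}\,(S_i^\varepsilon-1).
\]
Macdonald's formula for the symmetrizer \cite[Section 5.5]{M} gives, on $\cP^W$,
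\begin{equation}\label{koo}
eT_0e=1+\frac{1-\tau}{(1-\tau^n)(1-ab\tau^{n-1})}\,D.
\end{equation}

\section{How $\A_n$ is related to $H$}\label{S4}

We state our results here; they are proved in Section \ref{S9}.

\begin{Theorem}\label{thm:1}
There exists a unique isomorphism of $K$-algebras $\psi:\A_n\to eHe$ such that $\psi\langle w\rangle=e\varrho(w)e$ for all $w\in\pi$.
\end{Theorem}

\begin{Theorem}\label{thm:2}
The standard monomials form a basis for $\A_n$. Those of degree at most $\ell$ form a basis for $F_\ell$.
\end{Theorem}

\begin{Theorem}\label{thm:3}
We have $\psi(C_X)=\sum_{i=1}^n(x_i+x_i^{-1})e$. Moreover $\psi(C_Y)$ is a nonzero multiple of the Koornwinder operator plus a scalar.
\end{Theorem}

\begin{Corollary}\label{cor:braid}
The group $B_3$ acts on $eHe$ by semilinear automorphisms, with $\beta\in B_3$ sending $e\varrho(w)e\mapsto e\varrho(\beta w)e$. The map $\psi$ is $B_3$-equivariant.
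\end{Corollary}

The last theorem shows that the short list (R1)--(R3) implies every relation that the quantum group provides. Let $\mathrm{Sk}$ denote the skein algebra of $\Sigma$, over $K$, for the ribbon category of finite-dimensional type $1$ modules for $U_q(\mathfrak{gl}_{2n})$. To hole $j$ attach the generalized Verma module $\mathbb M_j$ with Levi subgroup $\prod_\alpha GL_{n_\alpha}$, on which $L_1$ has the generic eigenvalues $u_\alpha$. Let $J\subseteq\mathrm{Sk}$ denote the span of the skeins that contain, near some pole $j$, a linear combination of tangles that acts as zero when the pole is colored by $\mathbb M_j$.

\begin{Theorem}\label{thm:4}
Coloring every link by the vector representation gives an isomorphism $\A_n\to\mathrm{Sk}/J$. Hence $\mathrm{Sk}/J\cong eHe$.
\end{Theorem}

In the language of \cite{BBJ1,BBJ2,Co}, the algebra $\mathrm{Sk}/J$ is the quantum Hamiltonian reduction of a product of four quantized conjugacy classes of $GL_{2n}$.

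\section{A basis for $eHe$}\label{S5}

For a standard sequence, define its \emph{standard monomial} in $eHe$ to be the ordered product of the elements $e\varrho(X^{\gamma_1}Y^{\gamma_2})e$.

\begin{Proposition}\label{prop:basis}
The standard monomials form a basis for $eHe$.
\end{Proposition}

\begin{proof}
Let $R'$ denote the local ring of $\F(q)[k_0^{\pm1},\ldots,k_3^{\pm1},\tau^{\pm1}]$ at the point
\begin{equation}\label{point}
k_0=\zeta/q,\qquad k_1=k_2=\zeta,\qquad k_3=-\zeta,\qquad\tau=1.
\end{equation}
Here $(a,b,c,d)=(1,-1,q,-q)$, so $T_i$ reduces to $s_i$ and $e$ reduces to the average over $W$.

Give $T_0$ and $x_j^{\pm1}$ degree $1$, and give $T_1,\ldots,T_n$ degree $0$. Let $H_\ell$ denote the $R'$-span of the products of degree at most $\ell$. For $g\in\cP$ we have
\[
T_ig=s_i(g)T_i+(1-f_i)(g-s_i(g)).
\]
If $g=x^\lambda$, the last term is a combination of monomials whose exponents lie on the segment from $\lambda$ to its reflection. So moving $T_i$ to the right does not raise the degree. Thus $H_\ell$ is spanned by the $x^\lambda T_w$ such that $w$ has a reduced word with at most $\ell-|\lambda|$ letters $s_0$. At \eqref{point} these become the linearly independent operators $x^\lambda w$. Therefore $H_\ell$ is free of finite rank, and its reduction embeds in the span of the operators $x^\lambda S^\mu u$ with $|\lambda|+|\mu|\leq\ell$ and $u\in W$. The direct summand $eH_\ell e$ is then free. Its rank is at most the number of $W$-orbits of such pairs $(\lambda,\mu)$, and this number is $N(\ell)$.

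The $N(\ell)$ standard monomials of degree at most $\ell$ lie in $eH_\ell e$. At \eqref{point}, $\varrho(Y)$ becomes a nonzero multiple of $S_1$. So $e\varrho(X^{\gamma_1}Y^{\gamma_2})e$ becomes a nonzero multiple of the power sum
\[
\sum_{i=1}^n\big(x_i^{\gamma_1}S_i^{\gamma_2}+x_i^{-\gamma_1}S_i^{-\gamma_2}\big)e.
\]
A product of $s\leq n$ power sums is a nonzero multiple of the corresponding $W$-orbit sum, whose terms involve exactly $s$ indices $i$, plus terms involving fewer indices. Hence the reductions of the standard monomials are linearly independent. By Nakayama's lemma those of degree at most $\ell$ form a basis for $eH_\ell e$. Now extend scalars to $K$ and let $\ell$ grow.
\end{proof}

\section{An upper bound for $\A_n$}\label{S6}

This section is devoted to the following result.

\begin{Proposition}\label{prop:bound}
For $\ell\geq0$ we have $\dim_KF_\ell\leq N(\ell)$.
\end{Proposition}

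We will degenerate the parameters in two steps. Let $R$ denote the localization of the ring $\F[q^{\pm1},k_0^{\pm1},\ldots,k_3^{\pm1},\tau^{\pm1}]$ at the prime ideal $(q-1,k_0-\zeta,\ldots,k_3-\zeta)$. Let $\m$ denote its maximal ideal; the residue field is $\F(\tau)$. The defining relations of $\A_n$ have coefficients in $R$. Let $F_\ell^R\subseteq\A_n$ denote the $R$-span of the diagrams of degree at most $\ell$.

Switching a crossing changes a diagram by $\pm(q-q^{-1})$ times its smoothing, and the smoothing meets $C$ in the same points. So modulo $\m F_\ell^R$ we may switch crossings and remove curls. In particular we may lift any segments above the rest of the diagram, move them by a homotopy within a region, and apply (R1)--(R3) to them. In doing so, $\sigma_\omega$ becomes the permutation $\omega$, and $L_i$ becomes a loop around the hole inserted in strand $i$.

\begin{Lemma}\label{lem:fg}
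The $R$-module $F_\ell^R$ is finitely generated.
\end{Lemma}

\begin{proof}
In each region draw an arc from the hole to $C$. Let $F_{\ell,m}$ denote the $R$-span of the diagrams of degree at most $\ell$ that meet these arcs at most $m$ times. Cutting along $C$ and the arcs gives four discs. The HOMFLY tangles in a disc with given endpoints span a finitely generated module, so $F_{\ell,m}$ is finitely generated.

Take a diagram that meets the arcs $m>2\ell$ times. The set $C$ cuts it into at most $2\ell$ segments, and some closed curves inside the regions. Either a segment meets an arc at least twice, or a closed curve meets an arc. Work modulo $\m F_{\ell,m}$, and lift this piece to the top. By a homotopy and (R1) we can make it meet the arc at most once. If it is closed, we can then replace it by a scalar, using (R2) or the value of the trivial circle. Hence $F_{\ell,m}=F_{\ell,m-1}+\m F_{\ell,m}$. By Nakayama's lemma $F_{\ell,m}=F_{\ell,m-1}$, so $F_\ell^R=F_{\ell,2\ell}$.
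\end{proof}

Define
\[
G=\bigoplus_{\ell\geq0}G_\ell,\qquad G_\ell=F_\ell^R/(\m F_\ell^R+F_{\ell-1}^R).
\]
This is a commutative graded algebra over $\F(\tau)$. Since $\zeta^4=1$, there is a character $\chi$ of $H_1(\Sigma;\Z)$ with $\chi(t_j)=\zeta$ for all four $j$. For a closed curve $w$ of degree $\ell$, let $[w]\in G_\ell$ denote $\chi(w)^{-1}$ times the class of any knot that projects to $w$. These elements generate $G$. In the rest of this section, $t_j$ stands for a small loop around hole $j$, which may be inserted in $w$ at a point of region $j$. We extend the notation $[w]$ linearly in the insertions.

\begin{Lemma}\label{lem:rules}
The following hold in $G$.
\begin{enumerate}\itemsep=0pt
\item[(i)] The class $[w]$ is unchanged by a homotopy through curves transverse to $C_X$ and $C_Y$. It is also unchanged when a curve running parallel to $C_X$ or $C_Y$ is moved to the other side of it.
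\item[(ii)] If a segment of $w$ cuts off a bigon from a region, with no hole inside, then $[w]=0$.
\item[(iii)] As insertions, $t_j^2=1$ for $j=1,2,3$. Also $t_0=P-\tau P'-\tau^{1-n}E$, where $P,P',E$ are orthogonal idempotents that are polynomials in $t_0$ and sum to $1$.
\item[(iv)] In degree zero, $[1]=2n$, $[P]=n$, $[E]=1$, and $[t_j]=0$ for $j=1,2,3$.
\item[(v)] Let $w_1,\ldots,w_m$ denote loops based in region $0$, possibly with insertions. For $(Q,m)=(E,2)$ and for $(Q,m)=(P,n+1)$,
\[
\sum_{\omega\in S_m}\operatorname{sgn}(\omega)\prod_{\text{cycles }(i_1\cdots i_r)\text{ of }\omega}[Qw_{i_1}\cdots Qw_{i_r}]=0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
After switching crossings, the moves in (i) are isotopies, and the move that removes the bigon in (ii) is an isotopy that lowers the degree. Part (iii) is (R1) modulo $\m$, rescaled by $\chi$. For (iv), the relation (R2) gives $[t_j^{\pm1}]$. The three values $[1]$, $[t_0]$, $[t_0^{-1}]$ determine $[P]$, $[P']$, $[E]$, and these must be $n$, $n-1$, $1$. Part (v) is (R3) at hole $0$ for $\alpha=3$ and $\alpha=1$, closed up by the $w_i$.
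\end{proof}

We come to the second degeneration. Let $\hbar=\tau-1$ and $O=\F[\tau]_{(\hbar)}$. Let $G^O\subseteq G$ denote the $O$-subalgebra generated by the classes of closed curves with any number of insertions of $E$. The $O$-spans of $\{1,t_0,E\}$ and $\{1,P,E\}$ agree, and this span is an algebra containing $t_0^{-1}$. By this and Lemma \ref{lem:rules}(iii),(iv), each $G_\ell^O$ is finitely generated over $O$. It is torsion-free and spans $G_\ell$. Therefore
\begin{equation}\label{dims}
\dim_{\F(\tau)}G_\ell=\dim_\F\overline G_\ell,\qquad\text{where}\quad\overline G=G^O/\hbar G^O.
\end{equation}
In $\overline G$ we have $t_0^2=1$, $P=(1+t_0)/2$ and $t_0E=-E$.

Since $t_j^2=1$ in $\overline G$ for all four $j$, we may regard the holes as cone points of order two. We identify the resulting orbifold with $\mathbb R^2/\Gamma$, where $\Gamma$ consists of the maps $z\mapsto\pm z+2\gamma$ for $\gamma\in\Z^2$. The cone points lift to $\Z^2$, with hole $0$ lifting to $2\Z^2$. The set $C$ lifts to the grid of lines that bound the unit squares centered at the points of $\Z^2$. A closed curve lifts to a path from a point $z$ to $hz$, with \emph{holonomy} $h\in\Gamma$. The squares that the path visits form a lattice path, and the class of the curve in $\overline G$ depends only on this lattice path and $h$.

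By Lemma \ref{lem:rules}(i) we may interchange two consecutive perpendicular steps. By Lemma \ref{lem:rules}(ii) the class is zero if two consecutive steps are opposite. Hence the class is zero unless the lattice path is a shortest path, and shortest paths with the same endpoints and holonomy give the same class. These remarks also apply to a curve with one insertion of $E$, based at that insertion.

For $0\neq\gamma\in\Z^2$, take a loop $w$ based in region $0$ that lifts to a shortest path, with holonomy the translation by $2\gamma$. Define
\[
A_\gamma=[Ew],\qquad B_\gamma=[w].
\]
These lie in $\overline G_{|\gamma|}$. Conjugating by $t_0$ shows that they are unchanged when $\gamma$ is replaced by $-\gamma$.

\begin{Lemma}\label{lem:straight}
In $\overline G$, a closed curve of positive degree has class $0$ if its holonomy is a rotation, and class $0$ or $B_\gamma$ if its holonomy is the translation by $2\gamma$. (For $\gamma=0$ the class is $0$.) The algebra $\overline G$ is generated by the $A_\gamma$ and $B_\gamma$.
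\end{Lemma}

\begin{proof}
We may assume that the lattice path is a shortest path. Suppose that $h$ is the half-turn about $y\in\Z^2$. Then $y$ is the midpoint of the two ends of the path. Reorder the steps so that the path passes through $y$ and is symmetric about $y$. Now $h$ carries the first step to the reverse of the last step. So the closed curve backtracks, and its class is zero.

Suppose that $h$ is the translation by $2\gamma$. By reordering the steps and moving the starting point along the closed curve, we can shift the initial square in any coordinate direction in which $\gamma$ is nonzero. If $\gamma$ lies on an axis, we can shift it in the other direction by the second part of Lemma \ref{lem:rules}(i). So we may start at the origin, and the class is $B_\gamma$.

By Lemma \ref{lem:rules}(v), $[Ew_1Ew_2]=[Ew_1][Ew_2]$. Thus a curve with insertions of $E$ is a product of classes $[Ew]$, with $w$ free of such insertions. Since $t_0E=-E$, we may assume that $w$ has a translation as holonomy. Then $[Ew]$ is $0$, $1$ or some $A_\gamma$. The classes of degree zero are scalars by Lemma \ref{lem:rules}(iv).
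\end{proof}

\begin{Lemma}\label{lem:wilson}
For $\gamma\neq0$ we have $B_\gamma=2nA_\gamma$.
\end{Lemma}

\begin{proof}
We work in $G^O$. For generic $z$, the straight segment from $z$ to $z+2\gamma$ projects to a closed curve $w$ of degree $|\gamma|$. Pick $\gamma'\in\Z^2$ not parallel to $\gamma$, and slide $z$ in a straight line to $z+2\gamma'$. This brings the curve back to $w$.

By Lemma \ref{lem:rules}(i),(iii) the class of the curve changes only when its lift crosses a point of $2\Z^2$. Modulo translation by $2\gamma$ there are $r=|\det(\gamma,\gamma')|>0$ such crossings; if several occur at once we perform them one at a time. Every point is crossed from the same side. So there is a fixed sign for which the $i$th crossing replaces $[w_i]$ by $[t_0^{\pm2}w_i]$, where $w_i$ is the curve just before that crossing. Hence
\[
\sum_{i=1}^r\big[(t_0^{\pm2}-1)w_i\big]=0.
\]
By Lemma \ref{lem:rules}(iii), $t_0^{\pm2}-1\equiv\pm2\hbar(1-P-nE)$ modulo $\hbar^2$. As $G^O$ is torsion-free, we may divide by $\pm 2\hbar$ and then pass to $\overline G$. There $[w_i]=B_\gamma$ and $[Ew_i]=A_\gamma$. Also $[t_0w_i]=0$ by Lemma \ref{lem:straight}, so $[Pw_i]=B_\gamma/2$. We obtain $r(B_\gamma/2-nA_\gamma)=0$.
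\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By Lemmas \ref{lem:straight} and \ref{lem:wilson}, the $B_\gamma$ generate $\overline G$. Take any $n+1$ of them, choose loops $w_1,\ldots,w_{n+1}$ that define them, and apply Lemma \ref{lem:rules}(v) with $Q=P=(1+t_0)/2$. The identity permutation contributes $2^{-n-1}$ times their product. By Lemma \ref{lem:straight} each cycle contributes a linear combination of single elements $B_\gamma$. So every other permutation contributes products with at most $n$ factors. It follows that $\overline G$ is spanned by the products of at most $n$ elements $B_\gamma$, and these are indexed by the standard sequences. By \eqref{dims}, $\sum_{i\leq\ell}\dim G_i\leq N(\ell)$. By Lemma \ref{lem:fg} and Nakayama's lemma, $F_\ell^R$ is generated by $N(\ell)$ elements.
\end{proof}

\section{Some multiplicity spaces}\label{S7}

In this section and the next we work over $\F(q)$, with type $1$ modules for $U_q(\mathfrak{gl}_{2n})$. Let $V_\lambda$ denote the irreducible module with highest weight $\lambda\in\Z^{2n}$, and let $V$ denote the vector representation. Write $\epsilon_i$ for the unit vectors and $i'=2n+1-i$. Put
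\[
z_i(\lambda)=q^{2\lambda_i+2n+1-2i},\qquad1\leq i\leq2n.
\]
We use the following standard facts \cite{BK,Tu}. Links colored by $V$ satisfy the HOMFLY relations of Section \ref{S2}. The full twist acts on $V_{\lambda+\epsilon_i}\subseteq V_\lambda\otimes V$ as $q^{2(\lambda_i-i+1)}$, and on $V_{\lambda-\epsilon_i}\subseteq V_\lambda\otimes V^*$ as $q^{-2(\lambda_i-i+2n)}$. A circle around $V_\lambda$ acts as $\sum_iz_i(\lambda)^{\pm1}$, according to its orientation. Finally, if the four poles are colored by modules, then links in $\Sigma\times[0,1]$ act on the space $\Inv$ of invariants in the tensor product of these modules.

\begin{Definition}\label{def:adm}
An \emph{admissible datum} is a sequence of integers $(p,m_0,m_1,m_2,m_3)$ such that
\[
p\geq1,\qquad m_1\geq2np,\qquad m_0\geq10m_1,\qquad m_2\geq10m_0,\qquad|m_3-m_2|\leq m_1.
\]
For such a datum we specialize $k_j=q^{2m_j+n}$ and $\tau=q^{2p+2}$. For $j=1,2,3$ let $M_j$ have highest weight $(m_j^n,(-m_j)^n)$, where exponents denote repetition. For $s=0,1$ let $M_0^{(s)}$ have highest weight
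\[
\big(m_0^n,\ (p-m_0)^{n-1},\ p-m_0-np-s\big).
\]
Write $M_0=M_0^{(0)}$, and define
\[
\cM=\Inv(M_0\otimes M_1\otimes M_2\otimes M_3),\qquad\cV=\Inv\big(M_0^{(1)}\otimes V\otimes M_1\otimes M_2\otimes M_3\big).
\]
\end{Definition}

Fix an admissible datum. The group $\pi$ acts on $\cV$ by braids. For $j=1,2,3$ the operator $t_j$ is conjugate to $q^n$ times the full twist of $V$ with $M_j$. Therefore $t_j+t_j^{-1}=\kappa_j$.

On invariants, the full twist of $V$ with all the other factors is $q^{-4n}$. Therefore $t_0$ is $q^n$ times the full twist of $M_0^{(1)}$ with $V$. Its eigenvalues are $\theta_1,\theta_2,\theta_3$, and $\theta_3$ belongs to the summand $M_0\subseteq M_0^{(1)}\otimes V$. Let $E$ denote the projection onto this summand. Then the relations \eqref{rels} hold on $\cV$, and $E\cV\cong\cM$.

\begin{Lemma}\label{lem:act}
The specialized relations {\rm(R1)--(R3)} hold when pole $j$ is colored by $M_j$. Under the identification $\cM\cong E\cV$, the element $\langle w\rangle$ acts as $EwE$.
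\end{Lemma}

\begin{proof}
The highest weight of $M_j$ is constant on blocks of sizes $n_\alpha$. Adding a box in the top row of block $\alpha$ gives the eigenvalue $u_\alpha$ of $L_1$. This yields (R1), and summing the $z_i^{\pm1}$ over each block yields (R2). Consider (R3). The first factor maps into $M_j\otimes\Lambda^mV$, whose summands are obtained by adding boxes in $m$ distinct rows. Since $m>n_\alpha$, one of these boxes lies in the top row of a block $\beta\neq\alpha$. The second factor is symmetric in the $L_i$, so it acts by evaluation at the eigenvalues belonging to the added boxes. Hence it vanishes.

The element $\Pi$ acts on $M_0\otimes V^*$ as the projection onto $M_0^{(1)}$. Bending the $V^*$ strand gives maps $\iota:M_0\to M_0^{(1)}\otimes V$ and $\iota':M_0^{(1)}\otimes V\to M_0$ such that $\langle w\rangle$ acts as $\delta^{-1}\iota'w\iota$. The scalar $\iota'\iota$ is the partial trace of $\Pi$, which is $\dim_qM_0^{(1)}/\dim_qM_0$. By the Weyl dimension formula this ratio is \eqref{delta}. Therefore $\iota\iota'=\delta E$, and $\iota\langle w\rangle=Ew\iota$.
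\end{proof}

Call a weight $\lambda$ \emph{self-dual} whenever $\lambda_{i'}=-\lambda_i$ for all $i$. Call a weight $\mu$ \emph{interlaced} whenever
\[
\mu_i+\mu_{i'}\geq-p\quad(1\leq i\leq n),\qquad\mu_{i+1}+\mu_{i'}\leq-p\quad(1\leq i<n).
\]

\begin{Lemma}\label{lem:LR}
Let $s\in\{0,1\}$, and let $\mu$ denote a dominant weight with coordinate sum $s$.
\begin{enumerate}\itemsep=0pt
\item[(i)] For distinct $i,j\in\{1,2,3\}$, the module $M_i\otimes M_j$ is the multiplicity-free sum of the $V_\lambda$ with $\lambda$ self-dual, $\lambda_n\geq|m_i-m_j|$ and $\lambda_1\leq m_i+m_j$.
\item[(ii)] The space $\Inv(M_0^{(s)}\otimes V_\mu\otimes M_3)$ has dimension $1$ if $\mu$ is interlaced, $\mu_n\geq m_3-m_0$ and $\mu_{2n}\geq-m_3-m_0$. Otherwise it is zero.
\item[(iii)] The space $\Inv(M_0^{(s)}\otimes M_1\otimes V_\mu)$ has dimension $1$ if $\mu$ is interlaced, $\mu_{n+1}\leq m_1-m_0$ and $\mu_{2n}\geq-m_1-m_0$. Otherwise it is zero.
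\end{enumerate}
\end{Lemma}

\begin{proof}
The multiplicities are the same as for $GL_{2n}$. We use two rules concerning the subgroup $\mathsf L=GL_n\times GL_n$.

The first rule is a consequence of the Weyl character formula. Let $M$ denote a module whose weights $\omega$ all satisfy $\omega_{n+1}-\omega_n\leq\lambda_n-\lambda_{n+1}$. Then $V_\lambda\otimes M$ has the same highest weights, with multiplicity, as the $\mathsf L$-module $V_\lambda^{\mathsf L}\otimes M$.

The second rule describes the restriction to $\mathsf L$ of the module with highest weight $(m+r,m^{n-1},0^n)$. Its summands are labelled by pairs of partitions $(\alpha,\beta)$ with at most $n$ parts. The multiplicity is a Littlewood--Richardson coefficient, so it equals the multiplicity of $\det^m\otimes\operatorname{Sym}^r$ in the $GL_n$-module $V_\alpha\otimes V_\beta$. By Pieri's rule it is $1$ if $|\alpha|+|\beta|=nm+r$ and
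\[
\alpha_i+\beta_{n+1-i}\geq m\quad(i\leq n),\qquad\alpha_{i+1}+\beta_{n+1-i}\leq m\quad(i<n),
\]
and $0$ otherwise. Taking $r=0$ and twisting by a determinant, we find that $M_j$ restricts to the sum of the $V_\alpha\boxtimes V_\alpha^*$, where $\alpha$ is dominant with entries in $[-m_j,m_j]$. Together with the first rule this gives (i).

Let $U$ denote the dual of $M_0^{(s)}$. After adding $m_0$ to each coordinate, its highest weight is $(m+r,m^{n-1},0^n)$ with $m=2m_0-p$ and $r=np+s$. The modules $M_1$, $M_3$ are self-dual. So the dimensions in (ii), (iii) are the multiplicities of $V_\mu$ in $U\otimes M_3$ and $U\otimes M_1$.

For (ii), apply the first rule with $V_\lambda=M_3$. We get $\mu=(\alpha+m_3-m_0,\ \beta-m_3-m_0)$, with $(\alpha,\beta)$ as in the second rule. These conditions are the ones stated.

For (iii), apply the first rule with $V_\lambda=U$. We get $\mu_{i'}=-m_0-\alpha_i$ and $\mu_i=m_0-p+\tilde\alpha_i$ for $i\leq n$. Here $\alpha$ has entries in $[-m_1,m_1]$, and $\tilde\alpha$ occurs in $V_\alpha\otimes\operatorname{Sym}^r$. By Pieri's rule $\tilde\alpha_i\geq\alpha_i\geq\tilde\alpha_{i+1}$, which says that $\mu$ is interlaced.
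\end{proof}

We now decompose $\cV$. It is the direct sum of the spaces
\begin{equation}\label{summand}
\Hom(V_\lambda,M_1\otimes M_2)\otimes\Hom(V_{\lambda+\epsilon_i},V\otimes V_\lambda)\otimes\Inv\big(M_0^{(1)}\otimes V_{\lambda+\epsilon_i}\otimes M_3\big),
\end{equation}
each of dimension at most $1$. On \eqref{summand} the operator $X=(t_1t_2)^{-1}$ acts as
\[
\xi_i=q^{-1}z_i(\lambda)^{-1}.
\]
The operators $t_0$, $t_3$, $E$ preserve $\lambda$, while $t_1$ preserves $\lambda+\epsilon_i$.

Let $\mathcal S$ denote the set of self-dual weights $\lambda$ such that
\begin{equation}\label{S}
\lambda_n\geq m_2-m_1,\qquad\lambda_1\leq m_2+m_1,\qquad\lambda_i-\lambda_{i+1}\geq p\quad(1\leq i<n).
\end{equation}
For $\lambda\in\mathcal S$ put
\[
I(\lambda)=\{1\}\cup\{i\mid 2\leq i\leq2n,\ \lambda_{i-1}-\lambda_i>p\}.
\]
The weight $\lambda+\epsilon_i$ is interlaced if and only if $i\in I(\lambda)$. So by Lemma \ref{lem:LR}, the summand \eqref{summand} is nonzero exactly for these $i$. We call it the \emph{state} $(\lambda,i)$. Let $\cV_\lambda$ denote the sum of the states $(\lambda,i)$ over $i\in I(\lambda)$. By Lemma \ref{lem:LR}(ii) with $s=0$,
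\[
E\cV=\bigoplus_{\lambda\in\mathcal S}E\cV_\lambda,\qquad\dim E\cV_\lambda=1.
\]

\begin{Lemma}\label{lem:ground}
The space $E\cV$ contains an eigenvector $v$ for $t_1$.
\end{Lemma}

\begin{proof}
Let $\nu$ denote the self-dual weight with $\nu_i=m_0-m_1+(n-i)p$ for $i\leq n$. By Lemma \ref{lem:LR}(i), $V_\nu$ occurs once in $M_2\otimes M_3$. The corresponding summand $\Inv(M_0^{(1)}\otimes V\otimes M_1\otimes V_\nu)$ of $\cV$ is stable under $t_1$ and $E$. Its dimension is the number of $i$ such that $\nu+\epsilon_i$ satisfies the conditions of Lemma \ref{lem:LR}(iii). Interlacing forces $i\in\{1,n+1\}$, and the bound on $\mu_{n+1}$ excludes $i=n+1$. So the dimension is $1$. The image of $E$ on this summand is $\Inv(M_0\otimes M_1\otimes V_\nu)$, which is nonzero by Lemma \ref{lem:LR}(iii). Let $v$ span the summand.
\end{proof}

\section{Comparing the two actions of $\pi$}\label{S8}

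We keep the admissible datum, and specialize $H$ and $\cP$ accordingly. The idempotent $e$ remains defined, and \eqref{rels} remains valid on $\cP'$. Our aim is to map $\cP'$ to $\cV$.

Put $\eta=\theta_1\theta_2=q^{-2}\tau$ and $\Delta=(\theta_3-\theta_1)(\theta_3-\theta_2)/\theta_3$. Suppose that \eqref{rels} holds on a space with a basis in which $X=\operatorname{diag}(\xi_i)$, and write $Z$ for the matrix of $t_0$. Then $XZ^{-1}+ZX^{-1}=\kappa_3$ and $\eta Z^{-1}=\theta_1+\theta_2+\Delta E-Z$. Eliminating $Z^{-1}$ gives
\begin{equation}\label{cauchy}
(\xi_i-\eta/\xi_j)Z_{ij}=\Delta\,\xi_iE_{ij}+\delta_{ij}\big((\theta_1+\theta_2)\xi_i-\eta\kappa_3\big).
\end{equation}

\begin{Lemma}\label{lem:rigid}
Assume that the $\xi_i$ are distinct and nonzero, and that $\xi_i\xi_j\neq\eta$ for all $i,j$. Let $\mathbf1$ denote the all-ones vector. Then at most one pair $(Z,E)$ satisfies \eqref{cauchy}, has $Z\mathbf1=\theta_3\mathbf1$, and has the image of $E$ spanned by $\mathbf1$.
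\end{Lemma}

\begin{proof}
We have $E_{ij}=y_j$ for some scalars $y_j$, and these determine $Z$ by \eqref{cauchy}. The condition $Z\mathbf1=\theta_3\mathbf1$ is a linear system for the $y_j$ with matrix $\Delta\xi_i/(\xi_i-\eta/\xi_j)$. Up to row scaling this is a Cauchy matrix, so it is invertible.
\end{proof}

Let $\lambda\in\mathcal S$, and define $\xi_i=q^{-1}z_i(\lambda)^{-1}$ for all $1\leq i\leq2n$. The equation $\xi_i\xi_j=\eta$ means $z_{j'}=\tau z_i$. Each ratio $z_{i-1}/z_i$ is a power of $q$ with exponent at least $2p+2$. So the equation holds if and only if $j'=i-1$ and $\lambda_{i-1}-\lambda_i=p$. Therefore
\begin{equation}\label{I}
i\in I(\lambda)\quad\Longleftrightarrow\quad\xi_i\xi_j\neq\eta\ \text{ for all }1\leq j\leq2n.
\end{equation}
Moreover $\xi_i^2\neq\eta$ for all $i$.

\begin{Lemma}\label{lem:nonzero}
A nonzero vector in $E\cV_\lambda$ has a nonzero component in every state $(\lambda,i)$.
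\end{Lemma}

\begin{proof}
Otherwise row $i$ of $E$ on $\cV_\lambda$ is zero. By \eqref{cauchy} and \eqref{I}, row $i$ of $Z$ is zero off the diagonal. So the $i$th coordinate function is a common left eigenvector for $X$, $t_0$, $t_3$, and it annihilates $E$. By \eqref{rels}, $\xi_i=k_3^{\pm1}\theta_\alpha$ with $\alpha\in\{1,2\}$. Compare the absolute values of the exponents of $q$. On the left this is within $2m_1+2n$ of $2m_2$. On the right it is within $2n+2p$ of $2m_3\pm2m_0$. This contradicts Definition \ref{def:adm}.
\end{proof}

We turn to $t_1$. For a state $(\lambda,i)$, put $\lambda^i=\lambda+\epsilon_i-\epsilon_{i'}$. By self-duality, the only summands \eqref{summand} that can share the weight $\lambda+\epsilon_i$ are those for $(\lambda,i)$ and $(\lambda^i,i')$. We call their sum a \emph{block}; it is stable under $t_1$. There are two cases.
\begin{enumerate}\itemsep=0pt
\item[(a)] We have $\lambda^i\in\mathcal S$. Then $(\lambda^i,i')$ is a state, the block has dimension $2$, and the eigenvalues of $X$ on it are $\xi_i^{\pm1}$.
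\item[(b)] Either $i=1$ and $\lambda_1=m_2+m_1$, or $i=n+1$ and $\lambda_n=m_2-m_1$. Then the block has dimension $1$, and $\xi_i$ equals $k_1^{-1}k_2^{-1}$ or $k_1^{-1}k_2$ respectively.
\end{enumerate}
Since $t_2=t_1^{-1}X^{-1}$, we have $(\kappa_1-t_1)X^{-1}+Xt_1=\kappa_2$. So the diagonal entry of $t_1$ at a state with $X$-eigenvalue $\xi$ is
\begin{equation}\label{diag}
\frac{\kappa_2\xi-\kappa_1}{\xi^2-1}=k_1-k_1f_0(q\xi),
\end{equation}
where $f_0$ is viewed as a function of $x_1$. This entry is $k_1$ in case (b). It can equal $k_1^{\pm1}$ only if $\xi$ is one of the four values $k_1^{\pm1}k_2^{\pm1}$. In case (a) the exponent of $\xi$ has absolute value strictly between $2(m_2-m_1)$ and $2(m_2+m_1+n)$, so $\xi$ is none of these. Hence in case (a) neither state is an eigenline for $t_1$.

\begin{Lemma}\label{lem:v}
The vector $v$ of Lemma \ref{lem:ground} has a nonzero component in every state, and $t_1v=k_1v$.
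\end{Lemma}

\begin{proof}
Suppose that $v$ has a nonzero component in $\cV_\lambda$. By Lemma \ref{lem:nonzero} it has a nonzero component in each state $(\lambda,i)$. In case (a) it then has a nonzero component in $(\lambda^i,i')$, as $(\lambda,i)$ is not an eigenline for $t_1$. The moves $\lambda\mapsto\lambda^i$ are reversible and connect every element of $\mathcal S$ to the largest one. This gives the first assertion. A block of type (b) now shows that the eigenvalue is $k_1$.
\end{proof}

Let $v_{\lambda,i}$ denote the component of $v$ in the state $(\lambda,i)$. For $\lambda\in\mathcal S$ and $1\leq i\leq2n$, let $x(\lambda,i)$ denote a point with first coordinate $z_i(\lambda)^{-1}$, whose other coordinates are taken one from each of the remaining pairs $\{z_j(\lambda)^{\pm1}\}$. Define
\[
\res:\cP'\to\cV,\qquad g\mapsto\sum_{\lambda\in\mathcal S}\sum_{i\in I(\lambda)}g(x(\lambda,i))\,v_{\lambda,i}.
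\]
The values $g(x(\lambda,i))$ do not depend on the choices, since $g$ is $W'$-invariant.

\begin{Proposition}\label{prop:res}
We have $\res\circ\, e=E\circ\res$, and $\res\circ\,\varrho(w)=w\circ\res$ for all $w\in\pi$.
\end{Proposition}

\begin{proof}
It is enough to treat $X$, $t_1$, $t_0$ and $e$. The assertion for $X$ holds by construction.

Consider $t_1$. By Lemma \ref{lem:v}, each row of its matrix in the basis $v_{\lambda,i}$ sums to $k_1$. In case (a), \eqref{diag} then shows that the off-diagonal entry in row $(\lambda,i)$ is $k_1f_0(q\xi_i)$. Also $s_0$ carries $x(\lambda,i)$ to $x(\lambda^i,i')$. In case (b), $f_0(q\xi_i)=0$. In both cases the row agrees with the formula $\varrho(t_1)=k_1+k_1f_0(s_0-1)$.

Consider $t_0$ and $e$, and fix $\lambda\in\mathcal S$. The operators $\varrho(t_0)$, $\varrho(X)$, $e$ on $\cP'$ are $\cP^W$-linear. The point $(z_1,\ldots,z_n)$ has trivial stabilizer in $W$. So these operators descend to the $2n$-dimensional space of values at the points $x(\lambda,i)$, $1\leq i\leq2n$. There $X=\operatorname{diag}(\xi_i)$, the image of $e$ is spanned by $\mathbf1$, and \eqref{cauchy} holds with $E_{ij}=y_j$ for some scalars $y_j$.

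Let $j\notin I(\lambda)$. By \eqref{I} there is $i\neq j$ with $\xi_i\xi_j=\eta$, and then \eqref{cauchy} gives $y_j=0$. Using \eqref{cauchy} and \eqref{I} again, $Z_{ij}=0$ for all $i\in I(\lambda)$. Hence $Z$ and $E$ descend further, to the space of values at the points with $i\in I(\lambda)$. The resulting matrices satisfy the conditions of Lemma \ref{lem:rigid}. So do the matrices of $t_0$ and $E$ on $\cV_\lambda$ in the basis $v_{\lambda,i}$. Therefore the two pairs of matrices agree.
\end{proof}

\section{The proofs of the main results}\label{S9}

We say that a statement holds for \emph{almost all} admissible data whenever it holds outside the zero set of a nonzero Laurent polynomial in $k_0,\ldots,k_3,\tau$ over $\F(q)$. An identity in $\A_n$ follows from finitely many defining relations. So by Lemma \ref{lem:act} it holds on $\cM\cong E\cV$ for almost all admissible data.

\begin{Lemma}\label{lem:dense}
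Let $u\in eHe$. If $\res\circ\,u$ vanishes on $\cP^W$ for almost all admissible data, then $u=0$.
\end{Lemma}

\begin{proof}
Let $g\in\cP^W$ have coefficients in $\F$. Multiply $ug$ by its denominator and by the Laurent polynomial that defines the exceptional data. We obtain a Laurent polynomial in $k_0,\ldots,k_3,\tau,x_1,\ldots,x_n$. It vanishes at
\[
k_j=q^{2m_j+n},\qquad\tau=q^{2p+2},\qquad x_i=q^{2\lambda_i+2n+1-2i}
\]
whenever the integers $p,m_0,\ldots,m_3,\lambda_1,\ldots,\lambda_n$ satisfy Definition \ref{def:adm} and \eqref{S}. These inequalities define a region that contains arbitrarily large cubes. So the Laurent polynomial is zero, and $ug=0$. Such $g$ span $\cP^W$, so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Let $\A'$ denote the subalgebra of $\A_n$ generated by the elements $\langle w\rangle$. By Lemma \ref{lem:act} and Proposition \ref{prop:res}, for every admissible datum,
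\begin{equation}\label{inter}
\langle w\rangle\circ\res=\res\circ\,e\varrho(w)e\qquad\text{on }\cP^W.
\end{equation}
Suppose that a noncommutative polynomial in the $\langle w\rangle$ vanishes in $\A_n$. It acts as zero on $E\cV$ for almost all data. By \eqref{inter} and Lemma \ref{lem:dense}, the same polynomial in the $e\varrho(w)e$ vanishes. So there is a homomorphism $\psi:\A'\to eHe$ with $\psi\langle w\rangle=e\varrho(w)e$.

The map $\psi$ sends the standard monomials of $\A_n$ to those of $eHe$. By Proposition \ref{prop:basis} the former are linearly independent. By \eqref{degarc}, $N(\ell)$ of them lie in $F_\ell$. By Proposition \ref{prop:bound} these form a basis for $F_\ell$. Consequently $\A'=\A_n$, and $\psi$ sends a basis to a basis.
\end{proof}

Corollary \ref{cor:braid} follows from Theorem \ref{thm:1} and \eqref{braid}. Also, \eqref{inter} now shows that for each $u\in\A_n$ and almost all data,
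\begin{equation}\label{inter2}
u\circ\res=\res\circ\,\psi(u)\qquad\text{on }\cP^W.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The curve $C_X$ acts on $E\cV_\lambda$ as $\sum_{i=1}^n(z_i+z_i^{-1})$. By \eqref{inter2} and Lemma \ref{lem:dense} this gives the first assertion.

The operator $ex_1^{-1}e$ is multiplication by $e(x_1^{-1})$, an invariant Laurent polynomial of degree at most $1$. It is not constant, as we see at the point \eqref{point}. Hence $\langle t_1t_2\rangle$ is a nonzero multiple of $C_X$ plus a scalar. Apply the braid that sends $t_1\mapsto t_2$ and $t_2\mapsto t_3$. By \eqref{braid}, $\langle t_2t_3\rangle$ is a nonzero multiple of $C_Y$ plus a scalar. Since $t_2t_3=t_1^{-1}t_0^{-1}$,
\[
\psi\langle t_2t_3\rangle=\theta_3^{-1}(\kappa_1e-k_1eT_0e).
\]
Now use \eqref{koo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The matrix entries of a tangle acting on $\mathbb M_j$ are rational in the parameters. The module $M_j$ is a quotient of a specialization of $\mathbb M_j$, and the two agree in any given weight once the gaps between the blocks are large. So a $K$-linear combination of tangles acts as zero on $\mathbb M_j$ if and only if it acts as zero on $M_j$ for almost all admissible data. By Lemma \ref{lem:act} the relations (R1)--(R3) lie in $J$, and the map $\A_n\to\mathrm{Sk}/J$ is well defined.

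Every irreducible module is a summand of a tensor product of copies of $V$ and $V^*$. By quantum Schur--Weyl duality, all morphisms between such products are linear combinations of tangles. So $\mathrm{Sk}$ is spanned by links colored by $V$, and the map is surjective. An element $u$ of the kernel acts as zero on $\cM$ for almost all data. By \eqref{inter2} and Lemma \ref{lem:dense} we get $\psi(u)=0$, so $u=0$.
\end{proof}

\begin{Remark}
Proposition \ref{prop:res} also identifies some $6j$-symbols. Fix an admissible datum. Decomposing $M_1\otimes M_2$ splits $\cM$ into the lines $E\cV_\lambda$. Decomposing $M_2\otimes M_3$ splits it into a second family of lines, each stable under $\langle t_1\rangle$. The Koornwinder polynomials form an eigenbasis for $eT_0e$ on $\cP^W$. Up to an affine change their eigenvalues are $\sum_i(y_i+y_i^{-1})$, where $y_i=qk_0k_1^{-1}\tau^{n-i}q^{2\mu_i}$ and $\mu$ is a partition, so they are distinct. Since $\res$ maps $\cP^W$ onto $E\cV$, each line of the second family is spanned by the image of a Koornwinder polynomial. Thus, up to rescaling rows and columns, the recoupling matrix consists of the values of Koornwinder polynomials on the finite grid $\mathcal S$. Compare the multivariable $q$-Racah polynomials of \cite{vDS}.
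\end{Remark}

\section{Discussion}\label{S10}

We close by comparing our results with earlier work.

\emph{Rank one.} Theorem \ref{thm:1} is the rank $n$ counterpart of the isomorphism in \cite{K2}. Theorem \ref{thm:2} and Corollary \ref{cor:braid} are counterparts of the basis theorem and the $B_3$-equivariance in \cite{T}, from which we took the notation $t_j$, $X$, $Y$. The results of \cite{T} hold for every $q$ with $q^4\neq1$, and with the remaining parameters treated as central elements. Ours are generic, as are those of \cite{W1}. Taking $\F=\mathbb Q(\zeta)$, they apply to any six algebraically independent complex numbers. We make no claim about other values.

\emph{The classical and formal cases.} At $q=1$ the relations (R1)--(R3) describe four conjugacy classes with the multiplicities used in \cite{EGO,CR}. So Theorem \ref{thm:4} quantizes the main theorem of \cite{CR}, although its proof does not use that theorem. Jordan's algebras \cite{J} are built from a quiver rather than from conjugacy classes, and we have not compared the two constructions. His formal result also covers the generalized DAHAs of types $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$. We do not treat those types, since Section \ref{S8} relies on the polynomial representation.

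\emph{Other connections with quantum groups.} Oblomkov and Stokman \cite{OS} realized the Koornwinder polynomials as vector-valued spherical functions for $U_q(\mathfrak{gl}_{2n})$, in the manner of Etingof and Kirillov \cite{EK}. Our use of a large symmetric power to produce the parameter $\tau$ follows these works. The papers \cite{JM,CJR} construct DAHA modules from quantum symmetric pairs and from skein theory. There the Hecke parameter is tied to the parameter of the quantum group, whereas here $\tau$ is independent of $q$. The higher rank Askey--Wilson algebras of \cite{CL} generalize in a different direction; they keep $\mathfrak{sl}_2$ and increase the number of holes.

\emph{Sources of the method.} The passage to $W'$-invariants, on which the loops $t_j$ act with the prescribed eigenvalues, comes from \cite{EGO}. The elements $\langle w\rangle$ and their images are modelled on the map from a corner of a deformed preprojective algebra to a spherical Cherednik algebra in \cite{BCE}. Lemma \ref{lem:wilson} is in the spirit of Wilson's trace identities for Calogero--Moser matrices \cite{Wi}. Lemma \ref{lem:rigid} reflects the rigidity of Simpson's even family of local systems \cite{Si}. Working first with integer parameters and then passing to generic ones is also the strategy of \cite{W1}.

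\end{document}
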